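\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Law}{Law}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{Cor}[thm]{Corollary}

\begin{document}
\title{Approximate transitivity and Gaussian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every mixing Gaussian system is disjoint from every
approximately transitive (AT) system. It is also disjoint from all
AT$(n)$ systems and from all systems of polynomial complexity. No rate
of mixing is assumed. We show further that an AT$(n)$ Gaussian system
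must be rigid, and that mildly mixing Gaussian automorphisms with simple
spectrum are disjoint from all ergodic AT$(n)$ automorphisms. We deduce
a purely spectral obstruction to approximate transitivity: there is a
continuous singular measure on the circle which is orthogonal to the
maximal spectral type of every ergodic AT$(n)$ automorphism.

\medskip
\noindent{\em AMS Subject Classifications} (2020): 37A05, 37A25, 37A30, 60G15.
\end{abstract}
\maketitle

\section{Introduction}

Approximate transitivity was defined by Connes and Woods \cite{CW}, who
proved that a hyperfinite factor of type III$_0$ is an infinite tensor
product of type I factors (ITPFI) exactly when its flow of weights is
approximately transitive. This paper studies the property for Gaussian
systems. We begin with the definition, in the more general form due to
Giordano and Handelman \cite{GH}.

Unless flows are mentioned, $G$ is a countably infinite Abelian group. A
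{\em system} is a measure-preserving action $S=(S_g)_{g\in G}$ on a
standard probability space $(Y,\nu)$.

\begin{defn}
The system $S$ is AT$(n)$ if, given finitely many functions
$F_j\in L^1_+(\nu)$ and $\vep>0$, there are
$f_1,\ldots,f_n\in L^1_+(\nu)$ and finitely supported coefficients
$\alpha^j_{m,g}\geq0$ such that
\[
\Big\|F_j-\sum_{m=1}^n\sum_{g\in G}\alpha^j_{m,g}\,f_m\circ S_{-g}\Big\|_1<\vep
\quad\text{for all } j.
\]
It is AT if it is AT$(1)$. The same definition is used for flows.
\end{defn}

Systems of funny rank one \cite{Fe1} are AT, and automorphisms of rank
$n$ are AT$(n)$. Ergodic AT$(n)$ automorphisms have zero entropy
\cite{CW,Mu}. The first zero entropy automorphisms that are not AT were
found by Dooley and Quas \cite{DQ}. El Abdalaoui and Lema\'nczyk
\cite{AL1} turned their argument into a criterion with many
applications, and Munteanu \cite{Mu} adapted it to AT$(n)$. These proofs
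apply Chebyshev's inequality to a symmetric partition whose spectral
measure has a sufficiently flat density. They therefore need absolutely
continuous spectrum, together with a well chosen partition.

Gaussian systems show the limits of this method, since an ergodic
Gaussian automorphism has zero entropy exactly when its spectral measure
is singular. In \cite{AL1} a singular measure with Fourier coefficients
of the critical order $|n|^{-1/2}$ is used to produce a mixing Gaussian
automorphism $T$ for which $T\times T\times T\times T$ is not AT. The
cases of $T\times T$ and of $T$ itself are not settled there. Two other
results are close to our subject. De la Rue \cite{Ru1} proved that
Gaussian automorphisms never have local rank one, a property of towers
indexed by intervals. Thouvenot \cite{Th} proved that they are disjoint
from simple automorphisms.

Our main results are the following.
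\begin{enumerate}
\item[(A)] {\em Every mixing Gaussian system is disjoint from every
AT$(n)$ system and from every system of polynomial complexity}
(Theorem~\ref{main}).
\item[(B)] {\em Every AT$(n)$ Gaussian system is rigid. A mildly mixing
Gaussian automorphism with simple spectrum is disjoint from every
ergodic AT$(n)$ automorphism} (Theorems~\ref{rigid} and~\ref{mild}).
\item[(C)] {\em There is a continuous singular probability measure
$\sigma$ on $\T$ such that no ergodic automorphism whose maximal
spectral type is not orthogonal to $\sigma$ is AT$(n)$ for any $n$}
(Theorem~\ref{spectral}).
\end{enumerate}
In (A) the covariances may tend to zero arbitrarily slowly, and the
conclusion passes to all factors of the Gaussian system. In particular
(A) applies to some automorphisms with simple singular spectrum. Non-AT
actions with simple spectrum were constructed in \cite{AL2} for certain
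torsion groups, and the case of $\Z$ was left open there. Unlike the
criterion of \cite{AL1}, the one in (C) involves nothing but the maximal
spectral type. We do not decide whether a rigid weakly mixing Gaussian
automorphism can be AT; see Remark~\ref{sharp}.

Here is the idea behind (A). Approximate transitivity represents a
random point of any joining as the image of a point $y$ under an
independent random element $g$ of a finite set $\Lambda$. The
AT coordinate is then nearly a function of $g$. As in \cite{DQ}, the
point $y$ avoids sets whose measure is a large negative power of
$|\Lambda|$. By Gaussian concentration, $y$ can therefore be atypical
only in $O(\log|\Lambda|)$ directions of the Gaussian space. Mixing
implies that so few directions carry almost none of the variance of the
process along $\Lambda$. The other directions thus supply an independent
noise which already has the full variance, and this leaves no room for a
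correlation with $g$.

\section{A necessary combinatorial condition for the AT$(n)$ property}

We regard a finite partition $Q$ of $Y$ as a map to a finite alphabet. A
{\em funny word} based on a finite set $\Lambda\subset G$ is a map from
$\Lambda$ to this alphabet. Measures are given the total variation norm,
which is the $L^1$ norm on densities.

\begin{defn}
Let $A\geq1$ and $\vep,\delta>0$. An {\em $(A,\vep,\delta)$-cover} for $Q$
consists of finitely many funny words $W_k$, based on sets $\Lambda_k$,
and a random triple $(k,g,y)$ of the following kind. The index $k$ has
probability $p_k$. Given $k$, the variables $g$ and $y$ are independent,
$g$ is uniform on $\Lambda_k$, and $y\in Y$ has an absolutely continuous
law. With $x=S_gy$ we require:
\begin{enumerate}
\item[(C1)] $|\Lambda_k|\geq1/\delta$ and $p_k\geq|\Lambda_k|^{-A}$ for all $k$;
\item[(C2)] $\|\Law(x)-\nu\|\leq\delta$;
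\item[(C3)] $\P\big(Q(x)\neq W_k(g)\big)\leq\vep$.
\end{enumerate}
We call $S$ {\em polynomially AT} if for all $Q$ and $\vep$ there is $A$
such that $(A,\vep,\delta)$-covers exist for every $\delta>0$. If $A$ can
be chosen independently of $Q$ and $\vep$, we say that $S$ has
{\em bounded degree}.
\end{defn}

Both properties pass to factors, by projecting $y$. A given cover also
lifts to any extension of $S$, with $Q$ pulled back: one composes the
conditional densities of $y$ with the factor map.

We say that $S$ has {\em polynomial complexity} if for all $Q$ and $\vep$
there are $A\geq1$ and arbitrarily large finite sets $\Lambda$ with the
following property. Off a set of measure $\vep$, every name
$(Q(S_gy))_{g\in\Lambda}$ is within normalized Hamming distance $\vep$ of
one of at most $|\Lambda|^A$ funny words. When the sets $\Lambda$ are
intervals, this is a polynomial bound, along a subsequence, for the
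complexity of Ferenczi \cite{Fe2} and of Katok and Thouvenot \cite{KT}.

\begin{prop}\label{covers}
\begin{enumerate}
\item[i)] Every AT$(n)$ system has bounded degree.
\item[ii)] The time-one map of an AT$(n)$ flow has bounded degree.
\item[iii)] Every system of polynomial complexity is polynomially AT.
\end{enumerate}
\end{prop}

\begin{proof}
i) Fix $Q,\vep,\delta$. Let $D\subset G$ be finite and let $\eta>0$ be
small. Apply the definition of AT$(n)$ to the indicators of the atoms $B$
of $\bigvee_{d\in D}S_{-d}Q$, with total error at most $\eta$. We may
normalize so that $\int f_m\,d\nu=1$ and
$\sum_{B,m,g}\alpha^B_{m,g}=1$. Then
\begin{equation}\label{approx}
\sum_B\Big\|\chi_B-\sum_{m,g}\alpha^B_{m,g}f_m\circ S_{-g}\Big\|_1\leq2\eta.
\end{equation}
Choose $(B,m,g_0)$ with probability $\alpha^B_{m,g_0}$, then $y$ with
density $f_m$, and independently $d$ uniformly in $D$. By (\ref{approx}),
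the law of $S_{g_0}y$ is within $2\eta$ of $\nu$, and
$\P(S_{g_0}y\notin B)\leq2\eta$. Put $g=g_0+d$, and let $b$ be the value
of $Q\circ S_d$ on $B$. Given $m$, the point $y$ is independent of
$(g,b)$. Writing $w_m(g)$ for the probability of the pair $(m,g)$, we have
\begin{equation}\label{step}
w_m(g)\leq\frac1{|D|},\qquad \|\Law(S_gy)-\nu\|\leq2\eta,\qquad
\P(Q(S_gy)\neq b)\leq2\eta.
\end{equation}
Given $(m,g)$, the letter $b$ is independent of $y$. We can therefore
replace it by a deterministic letter $W_m(g)$ without increasing the last
probability.

It remains to make the law of $g$ uniform. For each $m$, list the
weights $w_m(g)$ in decreasing order as $w_{m,1}\geq w_{m,2}\geq\cdots$.
For $k=(m,r)$ let $\Lambda_k$ be the set of the first $r$ group elements
in this list, and put
\[
p_k=r(w_{m,r}-w_{m,r+1}),\qquad W_k=W_m|_{\Lambda_k}.
\]
Choosing $k$ with probability $p_k$ and then $g$ uniformly in $\Lambda_k$
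reproduces the law of $(m,g)$. Take an integer $N\geq1/\delta$, and
discard all $k$ with $r\leq N$ or $p_k<r^{-2}$. Their total probability is
\[
t\leq nN/|D|+n/N.
\]
Conditioning on the remaining indices increases each remaining $p_k$ and
changes every law by at most $2t$. Choose first $N$ large, then $D$
large, then $\eta$ small. This gives a $(2,\vep,\delta)$-cover.

ii) Choose $s_0>0$ with $\nu(Q\circ S_s\neq Q)\leq\vep/2$ for
$0\leq s\leq s_0$, and then an integer $M$ such that $\eta'=2/(Ms_0)$ is
small compared with $\vep$ and $\delta$. Construct $(m,g,y,b)$ as above,
with $D\subset\Z$ and $g$ real. Write $g=g'+j/M+u$, where $g'$ and $j$
are integers, $0\leq j<M$ and $0\leq u<1/M$. Let $s$ be independent and
uniform on $[0,s_0]$, and put $y'=S_{j/M+s}y$. Then
$S_{g'}y'=S_{s-u}S_gy$. Given all other variables, the laws of $s-u$ and
$s$ are within $\eta'$ of each other. Hence
\[
\|\Law(S_{g'}y')-\nu\|\leq2\eta+\eta',\qquad
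\P(Q(S_{g'}y')\neq b)\leq\vep/2+4\eta+\eta'.
\]
Given $(m,j)$, the point $y'$ is independent of $(g',b)$. Each value of
$(m,j,g')$ has probability at most $1/|D|$. We now continue as after
(\ref{step}), with the $nM$ indices $(m,j)$ in place of $m$.

iii) Take $y$ with law $\nu$, and $g$ independent and uniform on
$\Lambda$. Let $W_k$ be the word of the given family nearest to the name
of $y$. Then $S_gy$ has law $\nu$, and the probability in (C3) is at most
$2\vep$. The indices with $p_k<|\Lambda|^{-A-1}$ have total probability
at most $1/|\Lambda|$. Discarding them gives an $(A+1,3\vep,\delta)$-cover
when $\Lambda$ is large.
\end{proof}

The next lemma is a version of the counting argument of Dooley and Quas
\cite{DQ}. They apply it to a Hamming ball, whereas we shall apply it to
subsets of an extension.

\begin{lemm}\label{rare}
Consider an $(A,\vep,\delta)$-cover and measurable sets $E_k$ with
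$\nu(E_k)\leq|\Lambda_k|^{-A-2}$. Then $\P(y\in E_k)\leq2\delta$.
\end{lemm}

\begin{proof}
Let $E=\bigcup_k\bigcup_{g\in\Lambda_k}S_gE_k$. By (C1),
$\nu(E)\leq\sum_k|\Lambda_k|^{-A-1}\leq\delta\sum_kp_k=\delta$. If
$y\in E_k$ then $x\in E$, so the claim follows from (C2).
\end{proof}

\section{Estimates for Gaussian families}

A system $T$ on $(X,\mu)$ is {\em Gaussian} if its $\sigma$-algebra is
generated by a closed real subspace $H\subset L^2(\mu)$ which consists of
centered Gaussian variables and is invariant under the operators
$U_gf=f\circ T_g$. The multiplicity of $U$ on $H$ is arbitrary. Orthogonal
subspaces of $H$ are independent, and the functions $e^{ih}$, $h\in H$,
span a dense subspace of $L^2(\mu)$. See \cite{CFS,Ja} for the basic theory.

\subsection{The Blum--Hanson property and logarithmic dimension}

The first step of the following proof is the argument of Blum and Hanson
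\cite{BH}. It is essential for us that the constant $C$ is arbitrary.

\begin{lemm}\label{dimension}
Let $h\in H$ satisfy $\langle U_gh,h\rangle\to0$ as $g\to\infty$, and let
$C>0$. Denote by $P_V$ the orthogonal projection onto a subspace
$V\subset H$. Then, uniformly over finite sets $\Lambda\subset G$,
\[
\sup_{\dim V\leq C\log|\Lambda|}\ \frac1{|\Lambda|}\sum_{g\in\Lambda}\|P_VU_gh\|^2
\longrightarrow0\qquad\text{as }|\Lambda|\to\infty.
\]
\end{lemm}

\begin{proof}
Fix $\theta>0$. The set $D=\{g:|\langle U_gh,h\rangle|>\theta^2/2\}$ is
finite. If $e$ is a unit vector and $\langle U_gh,e\rangle\geq\theta$ for
all $g$ in a nonempty finite set $\Gamma$, then
\[
\theta^2\leq\Big\|\frac1{|\Gamma|}\sum_{g\in\Gamma}U_gh\Big\|^2
\leq\frac{\theta^2}2+\frac{|D|\,\|h\|^2}{|\Gamma|}.
\]
So $|\Gamma|\leq N:=2|D|\,\|h\|^2/\theta^2$.

Put $L=\log|\Lambda|$ and suppose first that $\dim V\leq L/4$. The unit
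sphere of $V$ has a $\frac12$-net with at most
$5^{L/4}\leq|\Lambda|^{1/2}$ points. If $\|P_VU_gh\|\geq2\theta$, then
$\langle U_gh,e\rangle\geq\theta$ for some $e$ in the net. This happens
for at most $N|\Lambda|^{1/2}$ elements $g$, and hence
\[
\frac1{|\Lambda|}\sum_{g\in\Lambda}\|P_VU_gh\|^2\leq
4\theta^2+N\|h\|^2|\Lambda|^{-1/2}.
\]
For $L\geq8$, a subspace of dimension at most $CL$ is an orthogonal sum of
at most $8C+1$ subspaces of dimension at most $L/4$. Thus the upper limit
in question is at most $4(8C+1)\theta^2$, and $\theta$ is arbitrary.
\end{proof}

\subsection{Concentration}

We use the Gaussian concentration inequality \cite{Le}: if $\xi$ is a
standard Gaussian vector and $F$ is real-valued and $\ell$-Lipschitz, then
$\P(|F(\xi)-\E F(\xi)|>t)\leq2e^{-t^2/(2\ell^2)}$.

\begin{lemm}\label{concentration}
Let $h\in H$, let $\Lambda\subset G$ be finite and let $\kappa>0$. There is
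a subspace $V\subset H$ with $\dim V\leq\|h\|^2/\kappa$ and the following
property. Put $a_g=P_VU_gh$ and $b_g=U_gh-a_g$. For any complex numbers
$c_g$ with $|c_g|\leq1$, the function
\[
\Phi=\frac1{|\Lambda|}\sum_{g\in\Lambda}c_g\,e^{ia_g}
\big(e^{ib_g}-e^{-\|b_g\|^2/2}\big)
\]
satisfies $\mu(|\Phi|>\theta)\leq4e^{-\theta^2/(4\kappa)}$ for all $\theta>0$.
\end{lemm}

\begin{proof}
The operator $Kv=|\Lambda|^{-1}\sum_{g\in\Lambda}\langle v,U_gh\rangle U_gh$
is positive and has finite rank and trace $\|h\|^2$. Let $V$ be spanned by
its eigenvectors with eigenvalue greater than $\kappa$. Then
$\dim V\leq\|h\|^2/\kappa$.

The span $V'$ of the $b_g$ is orthogonal to $V$, hence independent of it.
Condition on $V$, which fixes the values of the $a_g$. The value of $b_g$
is $\langle b_g,\xi\rangle$, where $\xi$ is a standard Gaussian vector in
$V'$. As a function of $\xi$, $\Phi$ has mean zero. It is
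$\sqrt\kappa$-Lipschitz, because for $v\in V'$
\[
\Big(\frac1{|\Lambda|}\sum_g|\langle b_g,v\rangle|\Big)^2\leq
\frac1{|\Lambda|}\sum_g\langle U_gh,v\rangle^2=\langle Kv,v\rangle\leq\kappa\|v\|^2.
\]
Apply concentration to its real and imaginary parts, with $t=\theta/\sqrt2$.
\end{proof}

\subsection{Small balls}

In the last estimate the exceptional set of indices is allowed to depend
on the point.

\begin{lemm}\label{smallball}
Let $(v_g)_{g\in\Lambda}$ be a finite family in $H$, let
$\alpha,\beta,r>0$ and let $m\geq1$ be an integer. Assume that for every
subspace $V$ of dimension less than $m$, at least $\alpha|\Lambda|$
indices satisfy $\dist(v_g,V)\geq\beta$. Given real numbers $c_g$, let $E$
be the set of $z\in X$ such that $|v_g(z)-c_g|>r$ for at most
$\alpha|\Lambda|/2$ indices. Then $\mu(E)\leq(2r/\beta)^m$.
\end{lemm}

\begin{proof}
Choose $g_1,\ldots,g_m$ successively, independently of $z$. At step $l$
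take $g_l$ uniformly among the indices $g$ for which $v_g$ is at distance
at least $\beta$ from the span of $v_{g_1},\ldots,v_{g_{l-1}}$. Consider
the event that $|v_{g_l}(z)-c_{g_l}|\leq r$ for all $l\leq m$.

For fixed $z\in E$, at least half of the choices at each step satisfy the
inequality. So the event has probability at least $2^{-m}$. For fixed
$g_1,\ldots,g_m$, the conditional law of $v_{g_l}$ given its predecessors
is normal with variance at least $\beta^2$. So the event has
$\mu$-measure at most $\big(2r/(\beta\sqrt{2\pi})\big)^m\leq(r/\beta)^m$.
Fubini's theorem gives $2^{-m}\mu(E)\leq(r/\beta)^m$.
\end{proof}

\section{Applications}

\subsection{Mixing Gaussian systems and disjointness}

Recall that two systems are {\em disjoint} if the product measure is their
only joining.

\begin{thm}\label{main}
A mixing Gaussian system is disjoint from every polynomially AT system.
In particular it is disjoint from all AT$(n)$ systems, from all systems of
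funny rank one and from all systems of polynomial complexity.
\end{thm}

\begin{proof}
Let $\rho$ be a joining of the mixing Gaussian system $(X,\mu,T)$ with the
polynomially AT system $(Y,\nu,S)$. Fix $h\in H$ and a measurable set
$B\subset Y$. We regard functions on $X$ or on $Y$ as functions on
$X\times Y$. Put $\gamma=\int e^{ih}d\mu=e^{-\|h\|^2/2}$. It suffices to
prove that
\begin{equation}\label{goal}
\int\chi_B\,e^{ih}\,d\rho=\gamma\,\nu(B).
\end{equation}

Let $Q=\chi_B$, fix $\vep>0$ and take the corresponding $A$. Fix
$\theta>0$. For small $\delta$, take an $(A,\vep,\delta)$-cover for $Q$ and
lift it to $(X\times Y,\rho)$. From now on $y$ and $x=(T_g\times S_g)y$ are
random points of $X\times Y$.

For each $k$ apply Lemma~\ref{concentration} to $\Lambda_k$, with
\[
\kappa=\frac{\theta^2}{4(A+3)\log|\Lambda_k|}.
\]
It gives a subspace $V_k$ and decompositions $U_gh=a_{k,g}+b_{k,g}$. We
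have $\dim V_k\leq C\log|\Lambda_k|$, where $C=4(A+3)\|h\|^2/\theta^2$ does
not depend on $\delta$. By (C1) and Lemma~\ref{dimension},
\begin{equation}\label{head}
\E\big|e^{-\|b_{k,g}\|^2/2}-\gamma\big|\leq\tfrac12\,\E\|a_{k,g}\|^2
\longrightarrow0\qquad\text{as }\delta\to0.
\end{equation}

Let $c=c(k,g)$ be any function with $|c|\leq1$, and let $\Phi_k$ be the
function of Lemma~\ref{concentration} with coefficients $c(k,\cdot)$. For
$\delta\leq1/4$,
\[
\rho(|\Phi_k|>\theta)\leq4|\Lambda_k|^{-A-3}\leq|\Lambda_k|^{-A-2}.
\]
Since $|\Phi_k|\leq2$, Lemma~\ref{rare} gives $|\E\,\Phi_k(y)|\leq\theta+4\delta$.
Now $h(x)=a_{k,g}(y)+b_{k,g}(y)$, and $g$ is uniform on $\Lambda_k$ given
$(k,y)$. Writing $a=a_{k,g}(y)$, we therefore have
\[
\E\,\Phi_k(y)=\E\big[c\,e^{ih(x)}\big]-\E\big[c\,e^{ia}e^{-\|b_{k,g}\|^2/2}\big].
\]
Together with (\ref{head}) this shows that, for small $\delta$ and for every such $c$,
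\begin{equation}\label{noise}
\big|\E[c\,e^{ih(x)}]-\gamma\,\E[c\,e^{ia}]\big|\leq2\theta.
\end{equation}

First take $c=1$. By (C2), $\E\,e^{ih(x)}$ is within $\delta$ of $\gamma$.
So $\gamma|1-\E\,e^{ia}|\leq3\theta$ when $\delta\leq\theta$. As
$|1-e^{ia}|^2=2\,\mathrm{Re}(1-e^{ia})$ and $\gamma\leq1$, the
Cauchy--Schwarz inequality gives
\[
\gamma\,\E|1-e^{ia}|\leq\sqrt{6\theta}.
\]
The variable $a$ does not depend on the choice of $c$. Hence (\ref{noise})
yields, for every $c$,
\[
\big|\E[c\,e^{ih(x)}]-\gamma\,\E\,c\big|\leq2\theta+\sqrt{6\theta}.
\]
Now take $c=W_k(g)\in\{0,1\}$. Using (C3) and then (C2), we obtain
\[
\Big|\int\chi_B\,e^{ih}\,d\rho-\gamma\,\nu(B)\Big|\leq
2\theta+\sqrt{6\theta}+2\vep+2\delta.
\]
Letting $\delta$, $\theta$ and $\vep$ tend to zero, in this order, proves
(\ref{goal}). The last assertion follows from Proposition~\ref{covers}.
\end{proof}

For a symmetric probability measure $\sigma$ on $\T$, let $T_\sigma$ be the
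automorphism generated by the real stationary Gaussian process with
covariances $\widehat\sigma(n)$. It is mixing exactly when
$\widehat\sigma(n)\to0$. A system is never disjoint from one of its
nontrivial factors, so we get the following.

\begin{Cor}
If $\widehat\sigma$ vanishes at infinity, then no nontrivial factor of
$T_\sigma$ is AT$(n)$ for any $n$, has funny rank one, or has polynomial
complexity.
\end{Cor}

This covers the Gaussian automorphisms of \cite{AL1}, without passing to a
Cartesian power. It also covers Newton's mixing Gaussian automorphisms
\cite{Ne}, which have simple singular spectrum.

\subsection{The AT property and rigidity}

A system is {\em rigid} if $U_{g_l}\to I$ strongly along some sequence
$g_l\to\infty$. It is {\em mildly mixing} if no nonconstant $f\in L^2$
satisfies $U_{g_l}f\to f$ along such a sequence.

We recall the gradient on a Wiener chaos \cite{Ja}. Let $H^{(d)}$ be the
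real chaos of order $d$, so that $H^{(1)}=H$. For $s\in\R$, the formula
\[
h\circ\pi_s=\cos s\;h\otimes1+\sin s\;1\otimes h\qquad(h\in H)
\]
defines a factor map $\pi_s$ from $T\times T$ onto $T$. For
$\phi\in H^{(d)}$, $d\geq1$, we have
\[
\phi\circ\pi_s=\sum_{j=0}^d(\cos s)^{d-j}(\sin s)^j\,\psi_j,\qquad
\psi_j\in H^{(d-j)}\otimes H^{(j)},
\]
with $\psi_0=\phi\otimes1$ and $\|\psi_1\|^2=d\|\phi\|^2$. Define
$D\phi:X\to H$ by $D\phi(y)=\psi_1(y,\cdot)$. Then
\begin{equation}\label{derivative}
\frac{\phi(\pi_s(y,z))-\phi(y)}s\longrightarrow D\phi(y)(z)
\quad\text{in }L^2(\mu\otimes\mu)\text{ as }s\to0.
\end{equation}
For $\phi\in H$, the map $D\phi$ is constant and equal to $\phi$.

\begin{prop}\label{gradient}
Let $S$ be a factor of bounded degree of a Gaussian system $T$. Let
$\phi_1,\ldots,\phi_l$ be measurable with respect to this factor, each
lying in some $H^{(d)}$ with $d\geq1$. Let $(h_1,\ldots,h_l)\in H^l$ belong
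to the support of the law of $(D\phi_1,\ldots,D\phi_l)$. Then for each
$\beta\in(0,1)$ there are infinitely many $g\in G$ with
\[
\|U_gh_j-h_j\|\leq6\beta\qquad(1\leq j\leq l).
\]
\end{prop}

\begin{proof}
Let $A$ be given by the bounded degree of $S$. Put
\[
B=\{y\in X:\|D\phi_j(y)-h_j\|<\beta\text{ for all }j\},\qquad
p=\mu(B)>0,\qquad\alpha=\frac p{4l},
\]
and $R=1+\max_j\|h_j\|$. Choose $\tau>0$ and then $r>0$ so that
\begin{equation}\label{constants}
(3R/\beta)^{l\tau}\leq e^{1/2},\qquad(2r/\beta)^\tau\leq e^{-A-2}.
\end{equation}
Let $\vep=p\alpha/48$. By (\ref{derivative}) there is $s>0$ such that
\[
|\phi_j(\pi_s(y,z))-\phi_j(y)-sD\phi_j(y)(z)|\leq rs/2\quad\text{for all }j,
\]
off a set of measure $\vep$. Choose a finite partition $Q$ of the factor,
and real functions $q_j$ on its alphabet, such that
$|\phi_j-q_j\circ Q|\leq rs/2$ for all $j$ off a set of measure $\vep$.

Take an $(A,\vep,\delta)$-cover for $Q$. Lift it to $X$, and then through
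$\pi_s$ to $X\times X$. Write the lifted triple as $(k,g,(y,z))$, and put
\[
v^j_g=U_gD\phi_j(T_gy)\in H,\qquad
c^j_g=\frac{q_j(W_k(g))-\phi_j(T_gy)}s\in\R.
\]
These families are determined by $(k,y)$ and do not depend on $z$. Apply
the two approximations above at the point $(T_gy,T_gz)$. By (C2) and (C3),
with probability at least $1-3\vep-\delta$ we have
\begin{equation}\label{close}
|v^j_g(z)-c^j_g|\leq r\quad\text{for all }j.
\end{equation}

Call $(k,y)$ {\em thick} if there is $j$ such that, for every subspace $V$
with $\dim V\leq\tau\log|\Lambda_k|$, at least $\alpha|\Lambda_k|$ elements
$g\in\Lambda_k$ satisfy $\dist(v^j_g,V)\geq\beta$. This is a closed
condition on the vectors $v^j_g$, so it is measurable. Let $E_k$ be the
set of $(y,z)$ such that $(k,y)$ is thick and (\ref{close}) fails for at
most $\alpha|\Lambda_k|/2$ elements of $\Lambda_k$. For fixed $y$ we apply
Lemma~\ref{smallball} with $m=\lfloor\tau\log|\Lambda_k|\rfloor+1$. By
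(\ref{constants}) this gives $\mu\otimes\mu(E_k)\leq|\Lambda_k|^{-A-2}$.
Lemma~\ref{rare} and Markov's inequality now yield
\[
\P\big((k,y)\text{ is thick}\big)\leq2\delta+\frac{2(3\vep+\delta)}\alpha<\frac p4
\]
for small $\delta$. On the other hand, $\P(T_gy\in B)\geq p-\delta$ by
(C2). So, with probability at least $p/2-\delta$, at least
$p|\Lambda_k|/2$ elements $g\in\Lambda_k$ satisfy $T_gy\in B$. For small
$\delta$ we can therefore fix a pair $(k,y)$ which has this property and
is not thick.

Write $\Lambda=\Lambda_k$. For each $j$ there is a subspace $V_j$ of
dimension at most $\tau\log|\Lambda|$ such that $\dist(v^j_g,V_j)<\beta$
with fewer than $\alpha|\Lambda|$ exceptions. If $T_gy\in B$, then
$\|v^j_g-U_gh_j\|<\beta$. Hence at least
$(p/2-l\alpha)|\Lambda|=p|\Lambda|/4$ elements $g$ satisfy
\[
\dist(U_gh_j,V_j)<2\beta\quad\text{for all }j.
\]
The ball of radius $R$ in $V_j$ is covered by at most
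$(3R/\beta)^{\dim V_j}$ balls of radius $\beta$. Classify these elements
$g$ by choosing, for each $j$, a ball that contains $P_{V_j}U_gh_j$. By
(\ref{constants}) there are at most $|\Lambda|^{1/2}$ classes, so one class
has at least $p|\Lambda|^{1/2}/4$ elements. For $g,g'$ in that class,
\[
\|U_{g-g'}h_j-h_j\|=\|U_gh_j-U_{g'}h_j\|\leq6\beta\quad\text{for all }j.
\]
Since $|\Lambda|\geq1/\delta$ and $\delta$ is arbitrarily small, the
proposition follows.
\end{proof}

\begin{thm}\label{rigid}
A Gaussian system has bounded degree if and only if it is rigid. In
particular, a Gaussian system which is AT$(n)$, or has funny rank one, is
rigid.
\end{thm}

\begin{proof}
Assume that $T$ has bounded degree, and let $(h_j)$ be dense in $H$. Apply
Proposition~\ref{gradient} with $\phi_j=h_j$ for $j\leq l$ and
$\beta=1/(l+1)$. We obtain distinct elements $g_l$ with $U_{g_l}\to I$
strongly on $H$. The convergence extends to the functions $e^{ih}$, and so
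to $L^2(\mu)$.

Conversely, let $T$ be any rigid system. Given $Q$ and $\vep$, there are
arbitrarily large finite sets $\Lambda$ with
$\mu(Q\circ T_g\neq Q)\leq\vep$ for all $g\in\Lambda$. Take $y$ with law
$\mu$ and $k=Q(y)$, and let $W_k$ be the constant word $k$ on $\Lambda$.
This is a $(1,\vep,\delta)$-cover when $\Lambda$ is large.
\end{proof}

For the next result $G=\Z$. We use a theorem of Lema\'nczyk, Parreau and
Thouvenot \cite{LPT}: if a weakly mixing $T_\sigma$ has simple spectrum,
then in each of its ergodic self-joinings, of finite or countable order,
the copies of $H$ span a Gaussian space. The passage from a joining to a
common factor in the proof below also comes from \cite{LPT}.

\begin{thm}\label{mild}
A mildly mixing Gaussian automorphism $T_\sigma$ with simple spectrum is
disjoint from every ergodic automorphism of bounded degree, in particular
from every ergodic AT$(n)$ automorphism.
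\end{thm}

\begin{proof}
Suppose that $T_\sigma$ has a non-product joining with such an
automorphism $(Y,\nu,S)$. Choose a bounded real function $F$ on $X$ for
which $\psi=\E(F\,|\,Y)$ is not constant. On $X^{\N}\times Y$ form the
relatively independent product over $Y$. By the law of large numbers,
$N^{-1}\sum_{j\leq N}F(x_j)\to\psi(y)$ almost surely. Almost every ergodic
component has the same property and still has marginals $\mu$ and $\nu$.
Hence the nontrivial factor $S'$ of $S$ generated by $\psi$ is also a
factor of an ergodic self-joining $T'$ of $T_\sigma$. By the theorem just
quoted, $T'$ is Gaussian, and its Gaussian space $H'$ has maximal spectral
type $\sigma$.

Since $T_\sigma$ has simple spectrum, the convolution powers $\sigma^{*d}$
are pairwise singular. They are the spectral types of the chaoses of $T'$.
So the projections onto these chaoses are spectral projections, and they
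preserve the $L^2$ space of $S'$. That space therefore contains a nonzero
real function $\phi$ in a chaos of order $d\geq1$. The support of the law
of $D\phi$ contains some $h\neq0$. As $S'$ has bounded degree,
Proposition~\ref{gradient} gives $n_l\to\infty$ with
$h\circ T'^{\,n_l}\to h$. The spectral measure of $h$ is absolutely
continuous with respect to $\sigma$, so it is also the spectral measure of
a nonconstant function for $T_\sigma$. This contradicts mild mixing.
\end{proof}

\subsection{A spectral obstruction to the AT property}

A compact set $K\subset\T$ is a {\em Helson set} if every continuous
function on $K$ is the restriction of an absolutely convergent Fourier
series. We use two results of Parreau \cite{Pa}, the first of which
extends the theorem of Foia\c s and Str\u atil\u a.
\begin{enumerate}
\item[(P1)] Let $S$ be an ergodic automorphism. If the spectral measure of
$f\in L^2$ is continuous and concentrated on an independent Helson set,
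then the complex process $(f\circ S^n)_{n\in\Z}$ is Gaussian.
\item[(P2)] There is a continuous probability measure $\sigma$ on an
independent Helson set whose symmetrization defines a mildly mixing
Gaussian automorphism.
\end{enumerate}
The idea of deriving a spectral obstruction from a statement such as (P1)
is due to de la Rue \cite{Ru2}, who used it for transformations induced by
rotations.

\begin{thm}\label{spectral}
Let $S$ be an ergodic AT$(n)$ automorphism and let $K$ be an independent
Helson set. Let $\lambda$ be the restriction to $K$ of the continuous part
of the maximal spectral type of $S$. Then $z^{n_l}\to1$ in $L^2(\lambda)$
along some sequence $n_l\to\infty$.

Consequently, the continuous singular measure $\sigma$ of (P2) is
orthogonal to the maximal spectral type of every ergodic AT$(n)$
automorphism, for every $n$.
\end{thm}

\begin{proof}
We may assume that $\lambda\neq0$. Choose $f$ with spectral measure
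$\lambda$. By (P1), the real and imaginary parts of the iterates of $f$
generate a Gaussian factor of $S$. It has bounded degree, so it is rigid by
Theorem~\ref{rigid}. Along a rigidity sequence,
\[
\int|z^{n_l}-1|^2\,d\lambda=\|f\circ S^{n_l}-f\|^2\longrightarrow0.
\]

Now let $K$ be the set in (P2). It has Lebesgue measure zero, so $\sigma$
is singular. Suppose that $\sigma$ is not orthogonal to the maximal spectral
type of $S$. Then some nonzero finite measure $\lambda'$ is absolutely
continuous with respect to both $\sigma$ and $\lambda$, and $z^{n_l}\to1$ in
$L^2(\lambda')$. But $\lambda'$ is the spectral measure of a nonconstant
function for the mildly mixing automorphism of (P2), a contradiction.
\end{proof}

\subsection{Gaussian flows and ITPFI factors}

A joining of two flows is also a joining of their time-one maps, and a flow
whose time-one map is rigid is itself rigid. Proposition~\ref{covers}~ii)
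and Theorems~\ref{main} and~\ref{rigid} therefore give the following.

\begin{Cor}
A mixing Gaussian flow is disjoint from every probability-preserving
AT$(n)$ flow. An AT$(n)$ Gaussian flow is rigid.
\end{Cor}

The flow of weights of an ITPFI factor is AT, and so are its quotients
\cite{CW}. Hence a factor of type III$_0$ is not ITPFI if its flow of
weights has as a quotient either a non-rigid Gaussian flow or a nontrivial
quotient of a mixing Gaussian flow.

\begin{rem}\label{sharp}
Every rigid system has bounded degree, as the proof of Theorem~\ref{rigid}
shows. So, for the class of systems of bounded degree, mild mixing cannot
be weakened in Theorem~\ref{mild}. For the same reason our necessary
condition says nothing about rigid Gaussian systems, and the following
problem remains open.
\end{rem}

{\bf Question.} Can a weakly mixing Gaussian--Kronecker automorphism be AT?

\end{document}
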